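\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\sq}{\hfill$\square$}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}
\sloppy

\begin{center}
\Large\textbf{A short proof of the gap rigidity for proper holomorphic maps
from $\B^{n+1}$ to $\B^{3n-1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1pc}

\noindent\textbf{Abstract}\;
For $n\ge3$, a proper holomorphic map $F:\B^{n+1}\to\B^{3n-1}$ of class $C^3$
up to the boundary is known to be equivalent to the linear embedding, the Whitney map,
or a D'Angelo map. We give an elementary, self-contained proof, which needs only $C^2$.
By the Schwarz lemma, the hyperbolic metric minus its pullback by $F$ is semipositive.
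The bound on the codimension makes its complex tangential part have rank at most 1 at the
boundary, and Stokes' theorem then bounds the rank of the whole form by 1 inside the ball.
The classification follows from the equality case of the Schwarz lemma.

\vspace{1pc}
\noindent\textbf{MS classification:} 32H02, 32H35

\vspace{2pc}
\begin{center}
\textbf{\large Introduction}
\end{center}

This paper gives a short proof of the classification below.
Write $z=(z_0,z')\in\C\times\C^n$, and let $\B^m$ be the unit ball of $\C^m$.
Maps $F$ and $\tau\circ F\circ\sigma$, where $\sigma$ and $\tau$ are automorphisms of
the source and target balls, are called \emph{equivalent}.

\head{Theorem}
\emph{Suppose $n\ge3$. Every proper holomorphic map $F:\B^{n+1}\to\B^{3n-1}$ of class
$C^2$ up to the boundary is equivalent to one of the following maps, completed by zero
components.}

\smallskip
\textbf{A}. \emph{The linear embedding $z\mapsto z$.}

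\smallskip
\textbf{B}. \emph{The Whitney map $z\mapsto(z',\,z_0z',\,z_0^2)$.}

\smallskip
\textbf{C}. \emph{The map
$F_\phi(z)=(z',\,\cos(\phi)\,z_0,\,\sin(\phi)\,z_0z',\,\sin(\phi)\,z_0^2)$,
where $0<\phi<\frac\pi2$.}

\medskip
The family \textbf{C} is D'Angelo's [DA]. Huang proved linearity for targets up to
$\B^{2n}$ [Hu1]. Rational maps into $\B^{2n+1}$ were classified by Huang and Ji [HJ], and
rational maps into $\B^{2n+2}$ by Hamada [Ha]. With $C^3$ in place of $C^2$, the Theorem is
due to Huang, Ji and Xu [HJX2] and to Wang [Wa]. Both proofs rest on the rationality theorem
of [HJX1], which builds on Huang's semi-rigidity theorem [Hu2]. The first continues with a
normal form for maps of degenerate geometric rank. The second differentiates the structure
equations of a moving frame until they close up, and then applies [Ha].
Gao and Ng later found a short route to gap theorems [GN], for maps holomorphic across the
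boundary and with smaller gap intervals.

The proof given here uses none of these results. It studies the form $X=g-F^*g$,
where $g$ denotes the hyperbolic metric of either ball. In section 1, three Fourier
coefficients of $|F|^2$ on a small circle in the sphere give the CR Gau\ss{} equation, and
one application of Stokes' theorem then shows that $X$ has rank at most 1 throughout the
ball. Section 2 makes no use of the boundary. There we show that if $X\not\equiv0$, then $F$
is equivalent to $(z',z_0h)$, where $h$ satisfies the same rank condition. Each such
splitting uses up $n$ target dimensions, and there is room for only one.

Several ingredients have earlier sources. Cao and Mok [CM], working on compact ball quotients,
used an integral identity to make a power of $X$ vanish and then studied its kernel.
Yuan and Zhang [YZ] related the boundary values of $X$ to Huang's normal form for rational
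proper maps; see also [LS]. The Gau\ss{} equation and the rank bound it implies at the
boundary are known [Hu1][Hu2][EHZ][Iw]. The shape $(z',z_0h)$ was found in [HJX2].
Lemma 1(b) and the function $D$ below adapt Calabi's diastasis [Ca], and the last
step is an instance of Lebl's use of Hermitian forms for maps of degree two [Le].
What we contribute is the passage from the boundary to the interior by Stokes' theorem,
together with the direct proofs of the Gau\ss{} equation and of the splitting.

\section{Schwarz defect}

Let $n\ge2$, $\B=\B^{n+1}$, and $\ip zw=\sum z_j\bar w_j$. We use the following standard
facts [Ru, Chapter 2]. The automorphisms of $\B^m$ are the fractional linear maps induced
by $\mathrm U(1,m)$. They act transitively, extend holomorphically across the sphere, and
carry affine sections of the ball to affine sections. An automorphism $\tau$ with
$\tau(\xi)=0$ satisfies
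\begin{equation}\label{aut}
1-\ip{\tau(x)}{\tau(y)}
=\frac{(1-|\xi|^2)(1-\ip xy)}{(1-\ip x\xi)(1-\ip\xi y)}.
\end{equation}
By \emph{polarization} we mean that a holomorphic function of $(z,\bar w)$ on a product of
two equal balls vanishes identically if it vanishes for $z=w$.

\head{Definition.}
For a holomorphic map $F:\B\to\B^N$, set
\[
Q_F(z,w)=\frac{1-\ip{F(z)}{F(w)}}{1-\ip zw},\qquad
D_F(z,w)=\frac{Q_F(z,z)\,Q_F(w,w)}{|Q_F(z,w)|^2}.
\]
The \emph{defect} $X=X^F$ of $F$ is the Levi form of $\log Q_F(z,z)$, that is,
\begin{equation}\label{X}
X_z(v)=\frac{|v|^2}{1-|z|^2}+\frac{|\ip vz|^2}{(1-|z|^2)^2}
-\frac{|dF_z(v)|^2}{1-|F(z)|^2}-\frac{|\ip{dF_z(v)}{F(z)}|^2}{(1-|F(z)|^2)^2}.
\end{equation}

The numerator and denominator of $Q_F$ have positive real part, so $\log Q_F$ is
holomorphic in $(z,\bar w)$ on $\B\times\B$. By \eqref{aut},
$Q_{\tau F\sigma}(z,w)=u(z)\overline{u(w)}\,Q_F(\sigma z,\sigma w)$ for a holomorphic
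function $u$ without zeros. Hence
\begin{equation}\label{inv}
X^{\tau F\sigma}=\sigma^*X^F,\qquad D_{\tau F\sigma}(z,w)=D_F(\sigma z,\sigma w).
\end{equation}

\head{Lemma 1.}
(a) \emph{The defect is semipositive. If $F(0)=0$, then $Q_F(z,z)\ge1$, the linear map
$dF_0$ is isometric on $\ker X_0$, and $F=dF_0$ on $\B\cap\ker X_0$.}

(b) \emph{If $F,G:\B\to\B^N$ have the same defect, then $G=\tau\circ F$ for an
automorphism $\tau$.}

\step{Proof.}
(a) Let $F(0)=0$. The Schwarz lemma gives $|F(z)|\le|z|$. Thus $Q_F(z,z)\ge1$ and
$X_0(v)=|v|^2-|dF_0(v)|^2\ge0$. Semipositivity in general follows from \eqref{inv}.
If $|v|=1$ and $X_0(v)=0$, then $\zeta\mapsto\ip{F(\zeta v)}{dF_0(v)}$ is a self-map of
the disc fixing $0$ with derivative 1, so it is the identity. Since
$|F(\zeta v)|\le|\zeta|$, this forces $F(\zeta v)=\zeta\,dF_0(v)$.

(b) We may assume $F(0)=G(0)=0$. The function $\log Q_F-\log Q_G$ vanishes when $z=0$ or
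$w=0$, and its derivatives $\partial_{z_i}\partial_{\bar w_j}$ vanish by polarization.
It is therefore zero. So $\ip{F(z)}{F(w)}=\ip{G(z)}{G(w)}$ for all $z,w$, and
$F(z)\mapsto G(z)$ extends to a unitary map of $\C^N$. \sq

\medskip
The next lemma is the Gau\ss{} equation, with $H$ in the role of the second fundamental form.

\head{Lemma 2.}
\emph{Let $F:\B\to\B^N$ be proper and $C^2$ up to the boundary. As $r\uparrow1$, the
restriction of $X_{rp}$ to $p^\perp\simeq\C^n$ converges, uniformly in $p\in\partial\B$,
to a Hermitian form $Y_p\ge0$. For each $p$,}
\begin{equation}\label{gauss}
|v|^2\,Y_p(v)=|H(v)|^2,\qquad v\in p^\perp,
\end{equation}
\emph{where $H$ is a homogeneous holomorphic quadratic map into a subspace of $\C^N$ of
dimension $N-n-1$.}

\step{Proof.}
We may assume $F(0)=0$. For a unit vector $v\in p^\perp$, put
\[
z=rp,\quad \ep=\sqrt{1-r^2},\quad q=Q_F(z,z)\ge1,\quad
a=dF_z(v),\quad b=\tfrac12\,d^2F_z(v,v).
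\]
All error terms below are uniform in $p$ and $v$. Since $d^2F$ is uniformly continuous,
\[
F(z+\ep\zeta v)=F(z)+\ep a\,\zeta+\ep^2b\,\zeta^2+R(\zeta),\qquad|\zeta|\le1,
\]
where $R$ is holomorphic in the disc, divisible by $\zeta^3$, and $\sup|R|=o(\ep^2)$.
For $|\zeta|=1$ the point $z+\ep\zeta v$ lies on the sphere, so the right side has squared
norm 1. The Fourier coefficients of $1,\zeta,\zeta^2$ in this identity give
\begin{align*}
|F(z)|^2+\ep^2|a|^2+\ep^4|b|^2&=1+o(\ep^4),\\
\ep\ip a{F(z)}+\ep^3\ip ba&=o(\ep^4),\\
\ep^2\ip b{F(z)}&=o(\ep^3).
\end{align*}
As $1-|F(z)|^2=q\ep^2$, we obtain
\begin{equation}\label{fourier}
\frac{q-|a|^2}{\ep^2}=|b|^2+o(1),\quad
\frac{\ip a{F(z)}}{\ep^2}=-\ip ba+o(1),\quad
\ip b{F(z)}=o(1).
\end{equation}

Let $r\uparrow1$. Then $a$ and $b$ tend to $A(v)=dF_p(v)$ and $B(v)=\frac12d^2F_p(v,v)$,
and both limits are orthogonal to $F(p)$ by \eqref{fourier}. Since $q$ does not depend on $v$,
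the first relation shows that $q$ tends to a number $\lambda\ge1$ with
$|A(v)|^2=\lambda|v|^2$ on $p^\perp$. The second shows that the linear forms
$v\mapsto-\ip{dF_z(v)}{F(z)}/(q\ep^2)$ on $p^\perp$ converge to a linear form $\ell$, and that
$\lambda\,\ell(v)=\ip{B(v)}{A(v)}$ for $|v|=1$. Define
\[
H(v)=\lambda^{-1/2}\bigl(B(v)-\ell(v)A(v)\bigr).
\]
Then $\ip{H(v)}{A(v)}=0$ for unit $v$, and so for all $v\in p^\perp$. By polarization,
$\ip{H(v)}{A(w)}=0$ for all $v,w\in p^\perp$. Thus $H$ takes values in the orthogonal
complement of the $(n+1)$-dimensional space $\C F(p)\oplus A(p^\perp)$.
Finally, for $|v|=1$, \eqref{X} and \eqref{fourier} give the uniform limit
\[
X_z(v)=\frac{q-|a|^2}{q\ep^2}-\frac{|\ip a{F(z)}|^2}{q^2\ep^4}
\;\longrightarrow\;\frac{|B(v)|^2}{\lambda}-|\ell(v)|^2=|H(v)|^2.
\]
A limit of semipositive Hermitian forms is again such a form, and \eqref{gauss} follows
by homogeneity. \sq

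\head{Proposition.}
\emph{Let $F:\B\to\B^{3n-1}$ be proper and $C^2$ up to the boundary. Then its defect has
rank at most $1$ at every point of $\B$.}

\step{Proof.}
In suitable unitary coordinates on $p^\perp$ we have $Y_p(v)=\sum y_i|v_i|^2$ with
$y_1\ge\dots\ge y_n\ge0$, and \eqref{gauss} reads
\[
|H(v)|^2=\sum_i y_i\,|v_i^2|^2+\sum_{i<j}(y_i+y_j)\,|v_iv_j|^2 .
\]
So the vector coefficients of the monomials in $H$ are mutually orthogonal. If $y_2>0$,
the $2n-1$ monomials containing $v_1$ or $v_2$ all have nonzero coefficients. This is
impossible in a space of dimension $2n-2$. Hence $Y_p$ has rank at most 1.

Put $\chi=\im\,\partial\bar\partial\log Q_F(z,z)$, $\theta=\im\,\bar\partial|z|^2$, and
$\varpi=d\theta=\im\,\partial\bar\partial|z|^2$. Since $\chi$ is closed, Stokes' theorem
gives, for $r<1$,
\begin{equation}\label{stokes}
\int_{|z|<r}\chi^2\wedge\varpi^{n-1}=\int_{|z|=r}\theta\wedge\chi^2\wedge\varpi^{n-2}.
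\end{equation}
The tangent space of the sphere at $rp$ is $\mathbb R\,\im p\oplus p^\perp$, and $\theta$
vanishes on $p^\perp$. The integrand on the right therefore involves only the restriction
of $\chi^2$ to $p^\perp$. By Lemma 2 this tends uniformly to zero as $r\uparrow1$, because a
$(1,1)$-form of rank at most 1 has square zero.

The integrand on the left is a positive constant times $\sum_{i<j}x_ix_j$ times the volume
form, where $x_0,\dots,x_n\ge0$ are the eigenvalues of $X$. It is nonnegative and its
integral over $\B$ is zero, so it vanishes. Thus at most one $x_i$ is nonzero at each
point. \sq

\section{Proof of theorem}

In Steps 1 and 2, $F:\B\to\B^N$ is any holomorphic map whose defect has rank at most 1
everywhere. Neither properness nor boundary regularity is assumed.

A \emph{leaf} of $F$ is a set $L=\B\cap(w+K)$, where $w\in\B$ and $K$ is an $n$-dimensional
subspace of $\ker X_w$. Every point lies on a leaf. Given a leaf $L$, move $w$ and $F(w)$
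to the origins and rotate. By \eqref{inv} and Lemma 1(a), we may then assume
\begin{equation}\label{norm}
L=\B\cap\{z_0=0\},\qquad F(0,z')=(z',0).
\end{equation}
Thus $F=(f,\,z_0h)$ for holomorphic maps $f:\B\to\C^n$ and $h:\B\to\C^{N-n}$.

\step{Step 1. Under \eqref{norm}, $f(z)=z'$ for all $z\in\B$.}

Since $n\ge2$, the determinant of
$(\partial_{z_i}\partial_{\bar w_j}\log Q_F)_{1\le i,j\le n}$ vanishes for $z=w$.
By polarization it vanishes on $\B\times\B$. For $w=(0,w')$ we have
\[
Q_F(z,w)=\frac{1-\ip{f(z)}{w'}}{1-\ip{z'}{w'}},\qquad
\partial_{\bar w'}\log Q_F=T(z')-T(f(z)),
\]
where $T(x)=x/(1-\ip x{w'})$. Hence the matrix $dT_{z'}-dT_{f(z)}\,\partial f/\partial z'$
is singular. Regard vectors as columns, and write $w'^*$ for the conjugate transpose of $w'$.
With $\delta=1-\ip x{w'}$,
\[
dT_x=\delta^{-1}I+\delta^{-2}\,x\,w'^*,\qquad (dT_x)^{-1}=\delta\,(I-x\,w'^*).
\]
Multiplying by $(dT_{z'})^{-1}$, we get for $|w'|<1$
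\begin{equation}\label{det}
\det\Bigl(I-(1-\ip{z'}{w'})\,(I-z'w'^*)\;dT_{f(z)}\,\frac{\partial f}{\partial z'}(z)\Bigr)=0.
\end{equation}

Fix $z$ with $z'\ne0$. The left side of \eqref{det} is a polynomial in $\bar w'$ divided by
a power of $1-\ip{f(z)}{w'}$. So \eqref{det} holds for every $w'\in\C^n$ with
$\ip{f(z)}{w'}\ne1$. If such a $w'$ also satisfied $\ip{z'}{w'}=1$, we would get $\det I=0$.
Therefore $\ip{f(z)-z'}{w'}=0$ on the affine hyperplane $\ip{z'}{w'}=1$. This hyperplane
spans $\C^n$, so $f(z)=z'$. The case $z'=0$ follows by continuity.

\step{Step 2. If $X^F\not\equiv0$, then $h$ maps $\B$ into $\B^{N-n}$, and its defect has rank
at most $1$ everywhere.}

From $F=(z',z_0h)$ we have
\begin{equation}\label{rec}
Q_F(z,w)=1+z_0\bar w_0\,\frac{1-\ip{h(z)}{h(w)}}{1-\ip zw}.
\end{equation}
Since $Q_F(z,z)\ge1$, this gives $|h|\le1$. If $|h|=1$ somewhere, then $h$ is constant by the
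maximum principle, so $Q_F\equiv1$ and $X^F\equiv0$. Hence $|h|<1$, and \eqref{rec} says
$Q_F=1+z_0\bar w_0\,Q_h$.

By \eqref{rec}, $Q_F(z,w)=1$ whenever $w\in L$. So for every $z\in\B$, the function
$D_F(z,\cdot)$ is constant on $L$. By \eqref{inv} this statement does not depend on the
normalization \eqref{norm}, and so it holds for \emph{every} leaf. Since $F(0)=0$, we have
$D_F(0,w)=Q_F(w,w)$. Thus $Q_F(w,w)$ is constant on every leaf.

It follows that, away from $z_0=0$, the function
\[
\log Q_h(z,z)=\log\bigl(Q_F(z,z)-1\bigr)-\log|z_0|^2
\]
is pluriharmonic along each leaf of $F$. At every point with $z_0\ne0$, the semipositive form
$X^h$ therefore vanishes on a hyperplane, and has rank at most 1. By continuity the same
bound holds where $z_0=0$.

\step{Proof of Theorem.}
By the Proposition, $X^F$ has rank at most 1.

\medskip
Case \textbf{A}.\; Suppose $X^F\equiv0$. The linear embedding also has defect zero, so $F$ is
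equivalent to it by Lemma 1(b).

\medskip
Cases \textbf{B} and \textbf{C}.\; Suppose $X^F\not\equiv0$. By Steps 1 and 2, we may assume
$F=(z',z_0h)$, where $h:\B\to\B^{2n-1}$ has defect of rank at most 1.
If $X^h\not\equiv0$, the same steps applied to $h$ produce a map $\B\to\B^{n-1}$ with defect
of rank at most 1. No such map exists, since it would embed its $n$-dimensional leaves by
Lemma 1(a).

Hence $X^h\equiv0$, and by Lemma 1(b), $h(z)=\tau(z,0)$ for an automorphism $\tau$ of
$\B^{2n-1}$. Let $\xi=\tau^{-1}(0)$, let $\alpha\in\C^{n+1}$ consist of the first $n+1$
components of $\xi$, and put $c=1-|\xi|^2$. Then $0<c\le1-|\alpha|^2$, and \eqref{aut} gives
$Q_h(z,z)=c\,|1-\ip z\alpha|^{-2}$. By \eqref{rec}, $X^F$ is the Levi form of
\[
\log\bigl(|\ell_1|^2+|\ell_2|^2\bigr),\qquad
\ell_1=1-\ip z\alpha,\quad \ell_2=\sqrt c\;z_0 .
\]

Give the space of affine functions $\gamma+\sum\gamma_jz_j$ the Hermitian form
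$|\gamma|^2-\sum|\gamma_j|^2$, which is dual to the form defining $\mathrm U(1,n+1)$.
The Gram matrix of $\ell_1,\ell_2$ has diagonal entries $1-|\alpha|^2$ and $-c$.
Its determinant is thus negative and its trace nonnegative, so its eigenvalues can be
written as $\mu^2$ and $-\mu^2\sin^2(\phi)$, with $\mu>0$ and $0<\phi\le\frac\pi2$.
A unitary change of the pair $(\ell_1,\ell_2)$ preserves $|\ell_1|^2+|\ell_2|^2$. Choosing one
that diagonalizes the Gram matrix, we get
\[
\ell_1=\mu\,e,\qquad \ell_2=\mu\sin(\phi)\,e_0,
\]
where $e,e_0$ are orthogonal with squares $1,-1$. Complete them to an orthogonal basis by
$e_1,\dots,e_n$, each of square $-1$. Then $\sigma=(e_0/e,\dots,e_n/e)$ is an automorphism of
$\B$, and $e$ has no zero in $\B$. By \eqref{inv}, the defect of $F\circ\sigma^{-1}$ is the
Levi form of
\[
\log\bigl(1+\sin^2(\phi)\,|z_0|^2\bigr).
\]

On the other hand, $F_\phi$ has $2n+2\le3n-1$ components, and
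\[
1-|F_\phi(z)|^2=(1-|z|^2)\bigl(1+\sin^2(\phi)\,|z_0|^2\bigr).
\]
So $F\circ\sigma^{-1}$ and $(F_\phi,0)$ have the same defect, and they are equivalent by
Lemma 1(b). This is the map \textbf{C} when $\phi<\frac\pi2$. When $\phi=\frac\pi2$ it is the
map \textbf{B}, up to the position of a zero component. \sq

\step{Remark.}
The proof of the Proposition works for any rank. Let $F:\B\to\B^N$ be proper and $C^2$ up to
the boundary, with $N-n-1<\frac12k(2n-k+1)$ and $1\le k\le n$. Counting the monomials that
contain one of $v_1,\dots,v_k$ shows that each $Y_p$ has rank less than $k$. Stokes' theorem
for $\chi^k\wedge\varpi^{n+1-k}$ then shows that $X$ has rank less than $k$ on $\B$.
By Lemma 1(a), every point lies on an affine section of dimension $n+2-k$ on which $F$ is
fractional linear. This is the semi-rigidity theorem [Hu2, Theorem 1.1], with $C^2$ in place
of $C^3$.

\step{Remark.}
Formula \eqref{stokes} uses the whole sphere. The method therefore does not by itself treat
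CR maps defined only on an open piece of the sphere, which [Wa] and [HJX2] also consider.

\vspace{2pc}
\begin{center}
\textbf{\large References}
\end{center}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[Ca] Calabi, E., \emph{Isometric imbedding of complex manifolds},
Ann. of Math. 58 (1953) 1--23

[CM] Cao, H.-D.; Mok, N., \emph{Holomorphic immersions between compact hyperbolic space forms},
Invent. Math. 100 (1990) 49--61

[DA] D'Angelo, J. P., \emph{Proper holomorphic maps between balls of different dimensions},
Michigan Math. J. 35 (1988) 83--90

[EHZ] Ebenfelt, P.; Huang, X.; Zaitsev, D., \emph{Rigidity of CR-immersions into spheres},
Comm. Anal. Geom. 12 (2004) 631--670

[GN] Gao, Y.; Ng, S.-C., \emph{A hyperplane restriction theorem for holomorphic mappings and
its application for the gap conjecture}, arXiv:2110.07673

[Ha] Hamada, H., \emph{Rational proper holomorphic maps from $\B^n$ into $\B^{2n}$},
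Math. Ann. 331 (2005) 693--711

[HJ] Huang, X.; Ji, S., \emph{Mapping $\B^n$ into $\B^{2n-1}$},
Invent. Math. 145 (2001) 219--250

[HJX1] Huang, X.; Ji, S.; Xu, D., \emph{Several results for holomorphic mappings from $\B^n$
into $\B^N$}, Contemp. Math. 368, AMS (2005) 267--292

[HJX2] Huang, X.; Ji, S.; Xu, D., \emph{A new gap phenomenon for proper holomorphic mappings
from $\B^n$ into $\B^N$}, Math. Res. Lett. 13 (2006) 515--529

[Hu1] Huang, X., \emph{On a linearity problem for proper holomorphic maps between balls in
complex spaces of different dimensions}, J. Differential Geom. 51 (1999) 13--33

[Hu2] Huang, X., \emph{On a semi-rigidity property for holomorphic maps},
Asian J. Math. 7 (2003) 463--492

[Iw] Iwatani, T., \emph{K\"ahler submanifolds with vanishing Bochner curvature tensor},
Mem. Fac. Sci. Kyushu Univ. Ser. A 30 (1976) 319--321

[Le] Lebl, J., \emph{Normal forms, Hermitian operators, and CR maps of spheres and
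hyperquadrics}, Michigan Math. J. 60 (2011) 603--628

[LS] Lamel, B.; Son, D. N., \emph{The CR Ahlfors derivative and a new invariant for
spherically equivalent CR maps}, arXiv:1907.00834

[Ru] Rudin, W., \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980

[Wa] Wang, S. H., \emph{A gap rigidity for proper holomorphic maps from $\B^{n+1}$ to
$\B^{3n-1}$}, arXiv:math/0604382

[YZ] Yuan, Y.; Zhang, Y., \emph{Rigidity for local holomorphic isometric embeddings from
$\B^n$ into $\B^{N_1}\times\dots\times\B^{N_m}$ up to conformal factors}, arXiv:1001.2941

\end{document}
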